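\documentclass[11pt,tbtags,reqno]{amsart}

\usepackage{mathrsfs}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ta}{\theta}
\newcommand{\ga}{\gamma}
\newcommand{\tp}{\tilde p}
\newcommand{\V}{\mathscr V}
\newcommand{\E}{\mathscr E}
\newcommand{\W}{\mathscr W}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}

\begin{document}

\title[Orthogonality of Jack polynomials in superspace]{A short proof of the orthogonality of Jack polynomials in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Desrosiers, Lapointe and Mathieu showed that one triangular basis of symmetric polynomials in superspace is orthogonal for both a combinatorial and an analytical scalar product. An elementary and self-contained proof of their theorem is given. It uses one differential operator, of first order in the commuting variables, together with multiplication by the sum of the anticommuting variables. The two scalar products are treated by the same argument. No Dunkl-Cherednik operator, reproducing kernel or property of the ordinary Jack polynomials is needed.
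\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Jack polynomials are the symmetric functions that meet two requirements \cite{Mac,Stan}: they are unitriangular in the monomial basis for the dominance ordering, and they are orthogonal. Orthogonality may refer to a combinatorial scalar product, defined on power sums, or to an analytical one, defined by an integral over a torus. Since the ordering is only partial, the Gram-Schmidt process does not show that such a basis exists. Nor does it explain why the two scalar products lead to the same basis.

Both questions arise again in superspace. There one adjoins anticommuting variables $\ta_1,\dots,\ta_N$ to the commuting variables $x_1,\dots,x_N$, and a polynomial is called symmetric if it is invariant under all permutations of the pairs $(x_i,\ta_i)$. Bases of symmetric polynomials are labelled by superpartitions
\begin{equation}
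\La=(\La^a;\La^s)=(\La_1,\dots,\La_m;\La_{m+1},\dots,\La_\ell),
\end{equation}
where $\La_1>\dots>\La_m\geq0$ and $\La_{m+1}\geq\dots\geq\La_\ell>0$. The integers $|\La|=\sum_i\La_i$, $m$ and $\ell=\ell(\La)$ are the bosonic degree, the fermionic degree and the length of $\La$. The monomial $m_\La$ is the sum of the distinct terms in the $S_N$-orbit of $\ta_1\cdots\ta_m\,x_1^{\La_1}\cdots x_\ell^{\La_\ell}$, and the power sums are \cite{DLMclass}
\begin{equation}
p_\La=\tp_{\La_1}\cdots\tp_{\La_m}\,p_{\La_{m+1}}\cdots p_{\La_\ell},
\qquad \tp_k=\sum_i\ta_ix_i^k,\qquad p_r=\sum_ix_i^r .
\end{equation}
The combinatorial scalar product is given by
\begin{equation}\label{comb}
\LL p_\La|p_\Om\RR_\beta=(-1)^{m(m-1)/2}\,\beta^{-\ell(\La)}\,z_{\La^s}\,\delta_{\La,\Om},
\end{equation}
where $z_\la=\prod_i i^{n_i}n_i!$ if $\la$ has $n_i$ parts equal to $i$. For the analytical one, write $f=\sum_I\ta_If^I(x)$, where $\ta_I$ is the product of the $\ta_i$, $i\in I$, in increasing order. Once the anticommuting variables are integrated out, it reads
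\begin{equation}\label{anal}
\langle f|g\rangle_{\beta,N}=\int_{\mathbb T^N}\sum_I\overline{f^I(x)}\,g^I(x)\,w(x),
\qquad w(x)=\prod_{i<j}|x_i-x_j|^{2\beta},
\end{equation}
the integral being taken for the normalized Haar measure of the torus $|x_i|=1$.

In this work we give a new proof of the following result of Desrosiers, Lapointe and Mathieu \cite[Theorem 1]{DLM}. It involves the Bruhat ordering on superpartitions, which is recalled in Section 2.

\begin{theorem}\label{main}
For every real $\beta>0$ and every $N$, there is a family $\{J_\La:|\La|<N\}$ such that
\begin{gather*}
(1)\quad J_\La=m_\La+\sum_{\Om<\La}c_{\La\Om}(\beta)\,m_\Om,\\
(2)\quad \LL J_\La|J_\Om\RR_\beta=0\qquad\text{and}\qquad
(2')\quad\langle J_\La|J_\Om\rangle_{\beta,N}=0\qquad\text{for }\La\neq\Om .
\end{gather*}
It is determined by $(1)$ and $(2)$, and also by $(1)$ and $(2')$. The coefficients $c_{\La\Om}(\beta)$ belong to $\mathbb Q(\beta)$ and do not depend on $N$. Conditions $(1)$ and $(2)$ hold, and determine the family, also when $\beta$ is an indeterminate.
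\end{theorem}

The difficulty is that the natural operators of low order have a degenerate spectrum. Already without fermions, the Calogero-Moser-Sutherland Hamiltonian takes the same eigenvalue on $(4,1,1)$ and $(3,3)$. The proof in \cite{DLM} therefore uses $2N$ commuting operators built from the Dunkl-Cherednik operators. It takes their common eigenfunctions, and property $(2')$, from \cite{DLMjack}. It then obtains $(2)$ by showing that all these operators act symmetrically on a reproducing kernel, starting from an identity of Sahi \cite{Sahi}. The later extensions to Macdonald superpolynomials \cite{BDLM} and to $m$-symmetric Macdonald polynomials \cite{CL} also rest on Cherednik operators, non-symmetric polynomials and a kernel.

We remove the degeneracy in another way, by considering all fermionic degrees together. Let $\Delta$ be the operator \eqref{Delta} below and let $\Theta=\ta_1+\dots+\ta_N$. On the coefficient of a leading monomial $x^\la$, the operator $\Delta$ acts as a derivation of the Grassmann algebra, given by a triangular $N\times N$ matrix. The eigenvalues of this matrix that occur in $\Theta$ are the contents of the addable corners of $\la$. A single eigenvalue does not determine $\la$, but this set of eigenvalues does. As a result, an orthogonal basis constructed along a total ordering is characterized by equations in $\Delta$ and $\Theta$ alone. These equations force triangularity and make no mention of the scalar product.

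The plan is as follows. Section 2 fixes the notation. In Section 3 we compute the adjoints of $\Delta$ and $\Theta$ for the two scalar products, and in Section 4 we study the action on leading coefficients. Theorem~\ref{main} is proved in Section 5. Section 6, which is not needed for the proof, removes the restriction $|\La|<N$ and recovers the eigenvalue problem of the supersymmetric model. An open direction is mentioned in Section 7.

No result from the literature is assumed, but several ingredients are known. Up to a function of the fermionic degree, $\Delta$ is the operator $\mathcal I$ of \cite{DLM}, where its expression in power sums and its self-adjointness can be found. The form \eqref{Delta} is taken from \cite{DLMeval}. Pieri-type rules for the $J_\La$ are derived in \cite{DLMneg,GJL}, and $\Theta$ appears as a generator of a super Yangian in \cite{GMT}. In fermionic degree one, $\Delta$ becomes the Lax operator of Nazarov and Sklyanin \cite{NS} when $\tp_k$ is identified with the $k$-th power of an auxiliary variable. The closest precedent for our argument is the theorem of Mickler and Moll \cite{MM} that each Jack polynomial generates a cyclic space for this Lax operator, with spectrum the contents of the addable corners. They deduce it from the orthogonality of the Jack polynomials and the results of \cite{NS}. Our contribution is to read this spectrum directly from the leading coefficients, and to deduce existence and both orthogonality relations from it, in every fermionic degree.

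\section{Notation and background}

Until the proof of Theorem~\ref{main}, we fix a real number $\beta>0$ and integers $N\geq1$ and $n\geq0$. A partition will be a sequence $\la=(\la_1\geq\dots\geq\la_N\geq0)$ of sum $n$, and $\mu\leq\la$ refers to the dominance ordering. We let $\V$ be the space of real symmetric polynomials in superspace that are homogeneous of degree $n$ in $x$. Their degree in $\ta$ is not fixed. Derivatives with respect to anticommuting variables act from the left.

We call $s\in\{1,\dots,N\}$ a \emph{corner} of $\la$ if $s=1$ or $\la_{s-1}>\la_s$. These are the rows in which a box can be added. Let $\La$ be a superpartition with $|\La|=n$ and $\ell(\La)\leq N$. Sorting its parts gives a partition $\la=\La^*$. For each part of $\La^a$, put a circle at the end of the first row of $\la$ having that length. This identifies $\La$ with a pair $(\la,S)$, where $S=\{s_1<\dots<s_m\}$ is an arbitrary set of corners of $\la$.

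The Bruhat ordering of \cite{DLM} compares superpartitions of the same degrees. It first compares the partitions $\La^*$ by dominance. If these agree, it compares by dominance the shapes in which circles count as boxes. In our notation,
\begin{equation}\label{bruhat}
(\mu,T)\leq(\la,S)\quad\Longleftrightarrow\quad
\mu<\la,\quad\text{or}\quad\mu=\la\ \text{ and }\ t_k\geq s_k\ \text{ for all }k .
\end{equation}

For $f\in\V$, let $f_\la$ be the coefficient of $x^\la$ in $f$. It is a polynomial in $\ta$ that is invariant under the stabilizer of $\la$ in $S_N$. Let $\E_\la$ be the algebra of such invariants. By symmetry, $f\mapsto(f_\la)_\la$ is an isomorphism from $\V$ onto $\bigoplus_\la\E_\la$. No term of an invariant contains $\ta_i\ta_j$ with $\la_i=\la_j$, since exchanging $i$ and $j$ would change its sign. Hence $\E_\la$ has the basis
\begin{equation}
\psi_S=\psi_{s_1}\cdots\psi_{s_m},\qquad\text{where}\qquad\psi_s=\sum_{i:\,\la_i=\la_s}\ta_i,
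\end{equation}
indexed by the sets $S$ of corners. For $\La=(\la,S)$ we have $(m_\La)_\la=\psi_S$, and $(m_\La)_\mu=0$ if $\mu\neq\la$.

Expanding the product $p_\La$ gives a positive multiple of $m_\La$ plus monomials of smaller length. The $p_\La$ with $|\La|=n$ and $\ell(\La)\leq N$ thus form a basis of $\V$. If $N>n$, the condition on the length is automatic. In that case $\V$ is the component of degree $n$ of the free algebra in the commuting generators $p_r$ ($r\geq1$) and the anticommuting generators $\tp_k$ ($k\geq0$), and \eqref{comb} is defined on $\V$.

The sign in \eqref{comb} has no effect on orthogonality, and we drop it from now on. Both scalar products are then real, symmetric and positive definite on $\V$. For \eqref{anal}, reality follows from the invariance of $w$ under $x\mapsto\bar x$.

\section{A first-order operator and the two scalar products}

Put $D_i=x_i\partial_{x_i}$ and define
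\begin{equation}\label{Delta}
\Delta=A+\beta B,\qquad A=\sum_iD_i\,\ta_i\partial_{\ta_i},\qquad
B=\sum_{i<j}\frac{x_i\ta_j+x_j\ta_i}{x_i-x_j}\,(\partial_{\ta_i}-\partial_{\ta_j}).
\end{equation}
We write $\Theta$ both for $\tp_0=\ta_1+\dots+\ta_N$ and for left multiplication by this element. Clearly $\Theta$ preserves $\V$ and $(\Theta f)_\la=\Theta f_\la$.

\begin{lemma}\label{power}
On polynomials in the power sums,
\begin{equation}\label{Deltap}
\Delta=(1-\beta)\sum_{k\geq0}k\,\tp_k\partial_{\tp_k}
+\sum_{k\geq0,\,r\geq1}\Bigl(r\,\tp_{k+r}\,\partial_{\tp_k}\partial_{p_r}+\beta\,p_r\,\tp_k\,\partial_{\tp_{k+r}}\Bigr).
\end{equation}
In particular, $\Delta$ preserves $\V$.
\end{lemma}

\begin{proof}
The chain rule gives
\begin{equation}\label{chain}
\partial_{\ta_i}=\sum_{k\geq0}x_i^k\,\partial_{\tp_k}\qquad\text{and}\qquad
\ta_iD_i=\sum_{r\geq1}r\,\ta_ix_i^r\,\partial_{p_r},
\end{equation}
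where $\ta_i^2=0$ was used in the second formula. Therefore
\begin{equation}
A=\sum_kk\,\tp_k\partial_{\tp_k}+\sum_{k,r}r\,\tp_{k+r}\,\partial_{\tp_k}\partial_{p_r}.
\end{equation}
Likewise $B=\sum_kb_k\,\partial_{\tp_k}$, with
\begin{equation}
b_k=\sum_{i<j}(x_i\ta_j+x_j\ta_i)\frac{x_i^k-x_j^k}{x_i-x_j}
=\sum_{i\neq j}\sum_{r=1}^kx_i^r\,\ta_jx_j^{k-r}=\sum_{r=1}^kp_r\,\tp_{k-r}-k\,\tp_k .
\end{equation}
Adding $A$ and $\beta B$ gives \eqref{Deltap}.
\end{proof}

A positive definite scalar product on $\V$ will be called \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(a)] Elements of different fermionic degrees are orthogonal.
\item[(b)] The operator $\Delta$ is self-adjoint.
\item[(c)] There is a linear combination $\partial$ of $\partial_{\ta_1},\dots,\partial_{\ta_N}$, with real coefficients, such that the adjoint of $\Theta$ satisfies $(\Theta^\dagger f)_\la=\partial f_\la$ for all $f$ and $\la$.
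\end{enumerate}

\begin{proposition}\label{admissible}
The analytical scalar product is admissible for every $N$. The combinatorial scalar product is admissible for $N>n$.
\end{proposition}

\begin{proof}
Property (a) is clear in both cases.

For the combinatorial scalar product, \eqref{comb} shows that the adjoints of $p_r$ and $\tp_k$ are $\beta^{-1}r\,\partial_{p_r}$ and $\beta^{-1}\partial_{\tp_k}$. The first sum in \eqref{Deltap} is thus self-adjoint, and the two terms in the second sum are adjoint to each other. This proves (b). Next, $\Theta^\dagger=\beta^{-1}\partial_{\tp_0}$. By \eqref{chain}, $\partial_{\tp_0}f$ and $\partial_{\ta_N}f$ agree at $x_N=0$. Since $N>n$, no $x^\la$ contains $x_N$, so (c) holds with $\partial=\beta^{-1}\partial_{\ta_N}$.

For the analytical scalar product, $\ta_i$ and $\partial_{\ta_i}$ are adjoint to each other. Hence (c) holds with $\partial=\sum_i\partial_{\ta_i}$. To prove (b), put $u_{ij}=x_i/(x_i-x_j)$, so that $\overline{u_{ij}}=u_{ji}$ on the torus. One has $D_iw=\beta\sum_{j\neq i}(u_{ij}-u_{ji})\,w$. As $\beta>0$, the weight $w$ is absolutely continuous in each angle and $u_{ij}w$ is integrable. Integration by parts then gives
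\begin{equation}
A^\dagger=A+\beta\,C,\qquad\text{where}\qquad C=\sum_{i\neq j}(u_{ij}-u_{ji})\,\ta_i\partial_{\ta_i}.
\end{equation}
On the other hand,
\begin{equation}
B=\sum_{i\neq j}u_{ij}\,\ta_j\partial_{\ta_i}-\sum_{i\neq j}u_{ji}\,\ta_i\partial_{\ta_i}.
\end{equation}
Taking the adjoint exchanges the terms $(i,j)$ and $(j,i)$ of the first sum, and replaces $u_{ji}$ by $u_{ij}$ in the second. Thus $B^\dagger=B-C$, and $\Delta^\dagger=\Delta$.
\end{proof}

\section{Action on the leading coefficients}

No scalar product is involved in this section. Given a partition $\la$, let $\ga_i=\ga_i(\la)=\la_i-\beta(i-1)$ and
\begin{equation}
L_\la=\sum_i\ga_i\,\ta_i\partial_{\ta_i}+\beta\sum_{i<j}\ta_j\partial_{\ta_i}.
\end{equation}
This is the derivation of the Grassmann algebra that sends $\ta_i$ to $\ga_i\ta_i+\beta\sum_{j>i}\ta_j$.

\begin{lemma}\label{leading}
If $f\in\V$ and $f_\mu=0$ for all $\mu>\la$, then $(\Delta f)_\la=L_\la f_\la$.
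\end{lemma}

\begin{proof}
The coefficient of $x^\la$ in $Af$ is $\sum_i\la_i\ta_i\partial_{\ta_i}f_\la$. In $B$, expand for $|x_1|>\dots>|x_N|$:
\begin{equation}
\frac{x_i\ta_j+x_j\ta_i}{x_i-x_j}=\ta_j+(\ta_i+\ta_j)\sum_{k\geq1}(x_j/x_i)^k\qquad(i<j).
\end{equation}
A term with $k\geq1$ involves the coefficient of $x^\la(x_i/x_j)^k$ in $f$. This coefficient is zero, since the exponent either has a negative entry or is a rearrangement of a partition $\mu>\la$. What remains of $B$ is
\begin{equation}
\sum_{i<j}\ta_j(\partial_{\ta_i}-\partial_{\ta_j})=\sum_{i<j}\ta_j\partial_{\ta_i}-\sum_j(j-1)\,\ta_j\partial_{\ta_j},
\end{equation}
and the lemma follows.
\end{proof}

We note two consequences. Taking for $f$ a monomial shows that $L_\la$ preserves $\E_\la$. Moreover, if a set $U$ of partitions is closed upward for dominance, then $\Delta$ preserves the space of all $f$ with $f_\mu=0$ for $\mu\in U$. In particular, Lemma~\ref{leading} can be iterated.

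Since $\ga_1>\dots>\ga_N$, the derivation $L_\la$ has a unique eigenvector
\begin{equation}
\xi_j\in\ta_j+\operatorname{span}(\ta_{j+1},\dots,\ta_N)
\end{equation}
for each $j$, with eigenvalue $\ga_j$.

\begin{lemma}\label{corners}
Write $\Theta=\sum_ja_j\xi_j$. Then $a_j\neq0$ if and only if $j$ is a corner of $\la$.
\end{lemma}

\begin{proof}
Let $z$ be an indeterminate, and let $v=\sum_ja_j\xi_j/(z-\ga_j)=\sum_jv_j\ta_j$. Then $(z-L_\la)v=\Theta$, which means that
\begin{equation}
(z-\ga_j)\,v_j=1+\beta\sum_{i<j}v_i=\prod_{i<j}\Bigl(1+\frac{\beta}{z-\ga_i}\Bigr).
\end{equation}
The second equality follows from the first by induction on $j$. The residue of $v_j$ at $z=\ga_j$ is $a_j$, so
\begin{equation}\label{aj}
a_j=\prod_{i<j}\Bigl(1-\frac{\beta}{\ga_i-\ga_j}\Bigr).
\end{equation}
Finally, $\ga_i-\ga_j=\la_i-\la_j+\beta(j-i)$ equals $\beta$ exactly when $i=j-1$ and $\la_{j-1}=\la_j$.
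\end{proof}

If $s$ is a corner, then $\xi_s$ is obtained by applying a polynomial in $L_\la$ to $\Theta$. It therefore lies in $\E_\la$, and so it equals $\psi_s$ plus a combination of the $\psi_t$ with $t>s$. For a set $S$ of corners, put $\xi_S=\xi_{s_1}\cdots\xi_{s_m}$ and $\ga_S=\sum_{s\in S}\ga_s$. By \eqref{bruhat} and the Leibniz rule,
\begin{equation}\label{xiS}
\xi_S\in\psi_S+\operatorname{span}\{\psi_T:(\la,T)<(\la,S)\}\qquad\text{and}\qquad L_\la\xi_S=\ga_S\,\xi_S .
\end{equation}

The next lemma takes the place of the non-degeneracy of a commuting family. In its statement we set $\la_i=0$ for $i>N$.

\begin{lemma}\label{rigid}
Let $\beta$ be irrational, and let $\chi$ be a non-zero polynomial whose roots are among the numbers $\ga_i(\la)$, $i\geq1$. Suppose that $f\in\V$ is non-zero, has fermionic degree zero, and satisfies $\chi(\Delta)\,\Theta f=0$. Then $f_\la\neq0$, and $f_\mu=0$ unless $\mu\leq\la$.
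\end{lemma}

\begin{proof}
Let $\mu$ be maximal among the partitions with $f_\mu\neq0$. We have to show that $\mu=\la$. Since $f_\mu$ is a non-zero number, Lemma~\ref{leading} gives $\chi(L_\mu)\,\Theta=0$. By Lemma~\ref{corners}, $\ga_s(\mu)$ is a root of $\chi$ for every corner $s$ of $\mu$. Thus
\begin{equation}
\mu_s-\beta(s-1)=\la_i-\beta(i-1)
\end{equation}
for some $i$, and the irrationality of $\beta$ forces $i=s$ and $\mu_s=\la_s$. Now take any $j\leq N$, and let $s\leq j$ be the corner of $\mu$ with $\mu_s=\mu_j$. Then $\mu_j=\la_s\geq\la_j$. As $\mu$ and $\la$ have the same sum, they are equal.
\end{proof}

\section{Orthogonality of the Jack superpolynomials}

\begin{proposition}\label{core}
Let $\beta$ be irrational. There is a basis of $\V$, of the form $(1)$ in Theorem~\ref{main}, that is orthogonal for every admissible scalar product.
\end{proposition}

\begin{proof}
Choose an admissible scalar product $(\,\cdot\,|\,\cdot\,)$. We construct an orthogonal basis, and then show that it is triangular and independent of this choice.

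\medskip
\noindent\emph{Construction.} Let $\prec$ be a total ordering of the partitions that refines dominance. Let $\V_{\preceq\la}$ and $\V_{\prec\la}$ be spanned by the $m_\Om$ with $\Om^*\preceq\la$ and with $\Om^*\prec\la$, respectively. Let $\W_\la$ be the orthogonal complement of $\V_{\prec\la}$ in $\V_{\preceq\la}$. The spaces $\W_\la$ are mutually orthogonal, their sum is $\V$, and by (a) they are graded by the fermionic degree.

By Lemma~\ref{leading} and (c), the operators $\Delta$, $\Theta$ and $\Theta^\dagger$ preserve $\V_{\preceq\la}$ and $\V_{\prec\la}$. By (b), this set of operators is closed under taking adjoints, so it also preserves $\W_\la$. The map
\begin{equation}\label{iso}
\W_\la\longrightarrow\E_\la,\qquad f\longmapsto f_\la,
\end{equation}
is an isomorphism of graded spaces. It turns $\Delta$, $\Theta$ and $\Theta^\dagger$ into $L_\la$, $\Theta$ and $\partial$.

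Let $J_{\la,S}\in\W_\la$ be the preimage of $\xi_S$. By \eqref{xiS} these elements form a basis of $\V$. Computing in $\E_\la$, we find
\begin{equation}\label{action}
\begin{gathered}
\Delta J_{\la,S}=\ga_S\,J_{\la,S},\qquad
\Theta J_{\la,S}=\sum_{s\notin S}\pm\,a_s\,J_{\la,S\cup\{s\}},\\
\Theta^\dagger J_{\la,S}\in\operatorname{span}\{J_{\la,S\setminus\{s\}}:s\in S\}.
\end{gathered}
\end{equation}
Here $s$ runs over corners of $\la$, and the signs come from $\xi_s\xi_S=\pm\xi_{S\cup\{s\}}$. The last relation holds because $\partial$ is an odd derivation and each $\partial\xi_s$ is a number. Since the $\ga_t$ are distinct and $a_s\neq0$, we can isolate any term of the second relation:
\begin{equation}\label{create}
J_{\la,S\cup\{s\}}=\pm\,a_s^{-1}\,\pi_{S,s}(\Delta)\,\Theta J_{\la,S},\qquad
\pi_{S,s}(z)=\prod_{\substack{1\leq t\leq N\\ t\neq s}}\frac{z-\ga_S-\ga_t}{\ga_s-\ga_t}.
\end{equation}

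\medskip
\noindent\emph{Orthogonality.} It remains to compare $J_{\la,S}$ and $J_{\la,T}$ for $S\neq T$ and $|S|=|T|$. We use induction on $|S|$, the case $|S|=0$ being empty. Write $S=R\cup\{s\}$ with $s\notin R$. By \eqref{create} and (b),
\begin{equation}
(J_{\la,S}|J_{\la,T})=\pm\,a_s^{-1}\,\pi_{R,s}(\ga_T)\,(J_{\la,R}|\Theta^\dagger J_{\la,T}).
\end{equation}
By \eqref{action} and the induction hypothesis, the last factor vanishes unless $T=R\cup\{t\}$ for some $t$. In that case $t\neq s$, and so $\pi_{R,s}(\ga_T)=0$.

\medskip
\noindent\emph{Triangularity and independence.} By \eqref{action}, the polynomial $J_{\la,\emptyset}$ is a solution, of fermionic degree zero, of
\begin{equation}\label{char}
\prod_{i=1}^N(\Delta-\ga_i)\;\Theta f=0,\qquad f_\la=1 .
\end{equation}
Lemma~\ref{rigid} shows that $(J_{\la,\emptyset})_\mu=0$ unless $\mu\leq\la$. Applied to the difference of two solutions, it also shows that there is no other solution of fermionic degree zero. Hence $J_{\la,\emptyset}$ does not depend on the scalar product. Both properties pass to every $J_{\la,S}$ through \eqref{create} and Lemma~\ref{leading}. Since $(J_{\la,S})_\la=\xi_S$, formula \eqref{xiS} now shows that $J_{\la,S}$ has the form $(1)$.
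\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Different bosonic degrees are orthogonal for both scalar products. For \eqref{anal}, this follows from the invariance of $w$ under a common rotation of the $x_i$. We may therefore fix $n<N$.

Refine the Bruhat ordering to a total ordering. An orthogonal family of the form $(1)$ must be the result of the Gram-Schmidt process applied to the monomials in that order. This proves the uniqueness statements.

Let $\{J_\La\}$ be the Gram-Schmidt basis for the combinatorial scalar product. It satisfies $(2)$, and its coefficients in the monomial basis lie in $\mathbb Q(\beta)$ and do not depend on $N$. They have no pole for $\beta>0$, since the Gram determinants are positive there. When $\beta$ is irrational, Propositions~\ref{admissible} and~\ref{core} show that this basis satisfies $(1)$ and $(2')$. The coefficient of $m_\Om$ in $J_\La$, for $\Om\not\leq\La$, is thus a rational function with infinitely many zeros, so it vanishes identically. This gives $(1)$ for all $\beta>0$ and over $\mathbb Q(\beta)$. Finally, $\langle J_\La|J_\Om\rangle_{\beta,N}$ is continuous in $\beta>0$, so $(2')$ extends to rational $\beta$.
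\end{proof}

For instance, let $N=2$ and $\la=(1,0)$. Then $\ga_1=1$ and $\ga_2=-\beta$, so that $\xi_1=\ta_1+\frac{\beta}{1+\beta}\ta_2$ and $\xi_2=\ta_2$. The two polynomials of fermionic degree one are
\begin{equation}
J_{(1;0)}=m_{(1;0)}+\frac{\beta}{1+\beta}\,m_{(0;1)}=\frac{\tp_1+\beta\,\tp_0p_1}{1+\beta}
\qquad\text{and}\qquad J_{(0;1)}=\tp_0p_1-\tp_1 ,
\end{equation}
and their orthogonality for \eqref{comb} can be checked directly.

\section{Further properties}

In both proofs below we take $\beta$ irrational. The general case follows by continuity.

\subsection{Arbitrary number of variables}

As its coefficients do not depend on $N$, the polynomial $J_\La$ makes sense in any number of variables, with $m_\Om=0$ when $\ell(\Om)>N$.

\begin{corollary}\label{allN}
For every $N$ and every $\beta>0$, the $J_\La$ with $\ell(\La)\leq N$ are orthogonal for $\langle\,\cdot\,|\,\cdot\,\rangle_{\beta,N}$.
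\end{corollary}

\begin{proof}
Propositions~\ref{admissible} and~\ref{core} provide an orthogonal basis $\{J^{[N]}_\La\}$ in $N$ variables, even if $N\leq n$. Take $M>\max(n,N)$, and let $\rho$ be the restriction from $M$ to $N$ variables. It commutes with $\Theta$, and by Lemma~\ref{power} with $\Delta$.

Let $\la$ have at most $N$ non-zero parts, and put $f=\rho J_{\la,\emptyset}-J^{[N]}_{\la,\emptyset}$. By \eqref{char}, we have $f_\la=0$ and $\prod_{i\leq M}(\Delta-\ga_i)\,\Theta f=0$. Lemma~\ref{rigid} gives $f=0$. Now \eqref{aj} does not involve the number of variables, and \eqref{create} stays true in $N$ variables if $t$ is allowed to run up to $M$. Hence $\rho J_{\la,S}=J^{[N]}_{\la,S}$ for all sets of corners $S\subseteq\{1,\dots,N\}$.
\end{proof}

These are therefore the polynomials of \cite{DLMjack}, which are characterized by $(1)$ and $(2')$.

\subsection{The supersymmetric Hamiltonian}

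In the notation of \cite{DLM}, the Hamiltonian of the supersymmetric Calogero-Moser-Sutherland model is $\mathcal H=\mathcal Q\mathcal Q^\dagger+\mathcal Q^\dagger\mathcal Q$, where
\begin{equation}
\mathcal Q=\sum_i\ta_iD_i\qquad\text{and}\qquad
\mathcal Q^\dagger=\sum_i\partial_{\ta_i}\Bigl(D_i+\beta\sum_{j\neq i}\frac{x_i+x_j}{x_i-x_j}\Bigr).
\end{equation}

\begin{corollary}
For $\La=(\la,S)$ of length at most $N$, one has $\Delta J_\La=\ga_S\,J_\La$ and
\begin{equation}
\mathcal HJ_\La=\sum_{i=1}^N\la_i\bigl(\la_i+\beta(N+1-2i)\bigr)\,J_\La .
\end{equation}
\end{corollary}

\begin{proof}
The first equation is in \eqref{action}. For the second, use the analytical scalar product, for which $\Theta^\dagger=\sum_i\partial_{\ta_i}$. From \eqref{Delta} we get $\mathcal Q=[\Delta,\Theta]$ and $\mathcal Q^\dagger=[\Theta^\dagger,\Delta]$. These two operators thus preserve $\W_\la$, and \eqref{iso} turns them into
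\begin{equation}
[L_\la,\Theta]=\sum_i\la_i\ta_i\qquad\text{and}\qquad
[\partial,L_\la]=\sum_i\bigl(\la_i+\beta(N+1-2i)\bigr)\partial_{\ta_i}.
\end{equation}
Their anticommutator is the stated number.
\end{proof}

\section{Outlook: the Macdonald case}

The $J_\La$ are known to be triangular for a more restrictive ordering than the Bruhat one \cite[Appendix A]{DLMeval}. This refinement is not part of Theorem~\ref{main}, and we have not reproved it. That ordering is the one used for the Macdonald superpolynomials \cite{BDLM}. Analogues of $\Theta$ and of the Lax operator are studied in the Macdonald setting in \cite{KOS,Mickler}. It would be interesting to know whether they lead to a version of Lemmas~\ref{leading} and~\ref{corners}, and so to a similar existence proof.

\begin{thebibliography}{99}

\bibitem{BDLM} O.~Blondeau-Fournier, P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Macdonald polynomials in superspace as eigenfunctions of commuting operators}, arXiv:1202.3922.

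\bibitem{CL} M.~Concha and L.~Lapointe, \emph{The $m$-symmetric Macdonald polynomials}, arXiv:2311.12625.

\bibitem{DLMjack} P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Jack polynomials in superspace}, Commun. Math. Phys. \textbf{242} (2003), 331--360; arXiv:hep-th/0209074.

\bibitem{DLMclass} P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Classical symmetric functions in superspace}, J. Algebraic Combin. \textbf{24} (2006), 209--238.

\bibitem{DLM} P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Orthogonality of Jack polynomials in superspace}, Adv. Math. \textbf{212} (2007), 361--388; arXiv:math-ph/0509039.

\bibitem{DLMeval} P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Evaluation and normalization of Jack superpolynomials}, arXiv:1104.3260.

\bibitem{DLMneg} P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Jack superpolynomials with negative fractional parameter: clustering properties and super-Virasoro ideals}, arXiv:1109.2832.

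\bibitem{GMT} D.~Galakhov, A.~Morozov and N.~Tselousov, \emph{Super-Schur polynomials for affine super Yangian $\mathsf Y(\widehat{\mathfrak{gl}}_{1|1})$}, arXiv:2307.03150.

\bibitem{GJL} J.~Gatica, M.~Jones and L.~Lapointe, \emph{Pieri rules for the Jack polynomials in superspace and the 6-vertex model}, arXiv:1712.02416.

\bibitem{KOS} H.~Kanno, R.~Ohkawa and J.~Shiraishi, \emph{Shifted quantum toroidal algebra of type $\mathfrak{gl}_{1|1}$ and the Pieri rule of the super Macdonald polynomials}, arXiv:2605.16773.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Clarendon Press, Oxford, 1995.

\bibitem{Mickler} R.~Mickler, \emph{On the Nazarov-Sklyanin Lax operator for Macdonald functions}, arXiv:2610.12326.

\bibitem{MM} R.~Mickler and A.~Moll, \emph{Spectral theory of the Nazarov-Sklyanin Lax operator}, SIGMA \textbf{19} (2023), 063; arXiv:2211.01586.

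\bibitem{NS} M.~Nazarov and E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin-Ono equation}, SIGMA \textbf{9} (2013), 078.

\bibitem{Sahi} S.~Sahi, \emph{A new scalar product for nonsymmetric Jack polynomials}, Internat. Math. Res. Notices (1996), no.~20, 997--1004.

\bibitem{Stan} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\end{thebibliography}

\end{document}
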